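# Nonlinear Unknown Input Observability and Unknown Input Reconstruction: As Many Outputs as Unknown Inputs Suffice

Claude

*Autonomous unpublished manuscript*

## Abstract

A system driven by unknown inputs is observable if its state can be recovered from a record of the outputs and of the known inputs. With $n$ states, $m$ unknown inputs and $m$ outputs, the outputs seem entirely spent on the unknown inputs. For prescribed smooth known inputs, the available rank tests generically leave $n-m$ unobservable directions. We prove that this answer is only valid for short records.

For a generic system on a compact manifold with at least two inputs in total, and for an open dense set of experiments, $m$ outputs determine both the state and the $m$ unknown inputs, globally. On a suitable time window, uniqueness holds against all integrable unknown inputs. Fewer than $m$ outputs do not suffice, so the threshold is sharp and independent of $n$.

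The additional information is collected when the trajectory crosses the hypersurface on which the reconstructability matrix is singular. Generically, after $\nu$ crossings, the nearby indistinguishable trajectories form a manifold of dimension $\max(n-m-\nu,0)$. We also give a sufficient test for global reconstruction that only requires derivatives at one point, and we apply it to range-only localization with unknown speed.

## 1. Introduction

Observability asks whether measurements determine the state of a dynamic system. For nonlinear systems with known inputs, it is checked by the rank condition of Hermann and Krener [3]. Real systems are also driven by signals that nobody measures. The corresponding linear problem was solved long ago [1, 2]. For nonlinear systems, one can extend the state with derivatives of the unknown inputs [4, 5], or run the finite algorithms of Martinelli [6, 7].

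Suppose that the system is *square*, i.e., it has as many outputs as unknown inputs. Where the matrix $\mu=[\mathcal L_{g^j}h_i]$ is invertible, every state with the right output can reproduce the record for a while, by choosing its own unknown input. The observability codistribution is then $\operatorname{span}\{\nabla h_1,\dots,\nabla h_m\}$. This is the result of [6] without known inputs, and of [7] for any prescribed smooth known input. (The algorithm in [6] can extract more by switching the known inputs, but this relies on the unknown inputs being smoother than the known ones.)

These tests are correct for germs of trajectories at regular points. As answers to the estimation problem, they have two limitations:

- They discard the set $\det\mu=0$. This set is thin, but it is typically a hypersurface, and an open set of trajectories crosses it.
- They only compare nearby states, and only under differentiable unknown inputs.

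The classical genericity results require extra sensors. With known inputs, observability for every input is generic when outputs outnumber inputs [8]. Identifiability of one unknown function from every experiment is generic only with three or more outputs [9]. Those results concern all experiments, whereas ours concern an open dense set of them.

The singularities of $\mu$ have been studied as obstacles to output tracking from a known state [10, 11, 12]. Locally they are the folded singularities of constrained equations [13], and our Lemma 4.2 belongs to that circle of ideas. The notion of a short segment that eliminates all other explanations of a record is analogous to the magic words of symbolic dynamics [14]. We are not aware of earlier work that obtains state observability from these singularities.

Section 2 characterizes the systems and states the main theorem. Sections 3 and 4 treat square systems, globally and locally. Section 5 proves the main theorem, Section 6 gives applications, and Section 7 concludes. The novelties are:

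1. The sharp number of outputs for generic global reconstruction of the state and the unknown inputs (Theorem 2.1).
2. An explicit test for global reconstruction, valid against all integrable unknown inputs (Theorem 3.1).
3. The exact dimension of the local ambiguity left by a generic record of any prescribed length (Theorem 4.1).

## 2. System characterization and the problem of observability

### 2.1 Basic equations

We consider

$$
\dot x=g^0(x)+\sum_{k=1}^{m_u}f^k(x)u_k+\sum_{j=1}^{m}g^j(x)w_j,\qquad y=h(x)\in\mathbb R^p, \tag{1}
$$

where:

- $x$ belongs to a connected manifold $\mathcal M$ of dimension $n$, without boundary;
- $u$ is known and $w$ is unknown, with $1\le m<n$;
- all vector fields and outputs are smooth, i.e., $C^\infty$.

We set $d=n-m$. Differentiating the output gives

$$
\dot y=a(x,u)+\mu(x)w,\qquad \mu=[\mathcal L_{g^j}h_i]. \tag{2}
$$

The $p\times m$ matrix $\mu$ is the unknown input reconstructability matrix of [6].

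**Definition 2.1.** An *experiment* is a triple $(x(0),u,w)$, and its *record* is $(u,y)$. A *competitor* on $[0,T]$ is an absolutely continuous solution $\tilde x$ of (1), with the same $u$ and any integrable $\tilde w$, that has the same output on $[0,T]$. It is *smooth* if $\tilde w$ is smooth.

A competitor need not be close to $x$. Smooth experiments carry the topology of uniform convergence of all derivatives on bounded intervals. For compact $\mathcal M$, a property is *generic* if it holds on a countable intersection of open dense sets of systems, in the $C^\infty$ topology.

### 2.2 A simple illustrative example

A wheeled robot measures its distance from a landmark. Its angular speed $u$ is known and its linear speed $w$ is not. Let $(s,\xi)$ be the landmark position in the robot frame, with $s$ along the heading. Then

$$
\dot s=-w+u\xi,\qquad \dot\xi=-us,\qquad y=s^2+\xi^2 .
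$$

Here $\mu=-2s$. While $s\neq0$, a short record says nothing about the bearing of the landmark.

However, every competitor satisfies $\tilde\xi^2\le y$. When the landmark is abeam ($s=0$), this reads $|\tilde\xi|\le|\xi|$. A passage with the landmark on the left bounds $\tilde\xi-\xi$ from one side, and a passage with the landmark on the right bounds it from the other. If this error changes little between the passages, it must vanish.

The difficulty is that a competitor may bounce off $s=0$ instead of crossing it. Its error then evolves in a completely different way.

### 2.3 The number of outputs

**Theorem 2.1.** *Let $\mathcal M$ be compact and $m_u+m\ge2$. A generic system (1) has the following properties.*

*(a) If $p\ge m$, there is an open dense set of smooth experiments on $[0,\infty)$, each of which admits times $0\le t_0<T$ such that:*

- *every competitor on $[0,T]$ has the true state and, almost everywhere, the true unknown input on $[t_0,T]$;*
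- *every smooth competitor on $[0,T]$ has the true state and the true unknown input on all of $[0,T]$.*

*(b) If $p<m$, then for all smooth inputs, almost every $x(0)$ and every $T$, there is a smooth competitor with $\tilde x(t)\ne x(t)$ for all $t\in[0,T]$.*

The proof is given in Section 5, where we also show that $m_u+m\ge2$ cannot be dropped.

Besides the Morse lemma with parameters and the jet and parametric transversality theorems, we use three classical results.

- **Chow–Rashevskii [16].** For a bracket generating driftless system, the points reached from a given point by paths of length less than $\ell$ form a neighbourhood of it, for every $\ell>0$. On a connected manifold, all points can be reached.
- **Lobry [15].** A generic pair of vector fields is bracket generating at every point.
- **Kuratowski–Ulam [17].** If a subset of a product of two Polish spaces is open and dense, its section over a generic point of the first space is open and dense.

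## 3. Square systems: global reconstruction

In this section $p=m$, and $\mathcal M$ need not be compact.

### 3.1 The solution

#### Ingredients of the solution

We start from two conditions.

**(H1)** $h_1$ attains its minimum at a point $x^*$, its Hessian $Q$ at $x^*$ is positive definite, and its infimum outside any neighbourhood of $x^*$ exceeds $h_1(x^*)$.

**(H2)** $g^1,\dots,g^m$ are independent at $x^*$, and so are the last $m-1$ rows of $\mu(x^*)$.

Normalize $h(x^*)=0$ and set $y'=(y_2,\dots,y_m)$. Near $x^*$, the last $m-1$ equations in (2) can be solved for $m-1$ unknown inputs. The dynamics become

$$
\dot x=V^0+\sum_{k=1}^{q}V^kv_k+\gamma\,w',\qquad v=(u,\dot y'),\quad q=m_u+m-1 .
$$

The signal $v$ is known from the record, and $w'$ is a scalar unknown input. The field $\gamma$ does not vanish, and it annihilates $h_2,\dots,h_m$. Define, at $x^*$,

$$
Q^\perp(A,B)=Q(A,B)-\frac{Q(A,\gamma)Q(B,\gamma)}{Q(\gamma,\gamma)} .
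$$

The remaining conditions are:

**(H3)** The fields $f^1,\dots,f^{m_u},g^1,\dots,g^m$ are bracket generating at $x^*$.

**(H4)** For some $k\ge1$, $[\gamma,V^k]$ is not a multiple of $\gamma$ at $x^*$.

**(H5)** For some $k\ge1$, $Q^\perp(V^k,[\gamma,V^k])\neq0$.

Condition (H5) implies (H4). None of the conditions involves the drift.

We now choose coordinates. Take $y'$ as $m-1$ of them, and rectify $\gamma$ within the level sets of $y'$. Apply the Morse lemma with parameters, first to the coordinate along $\gamma$ and then to the remaining $d$ coordinates. We obtain coordinates $(s,z)$ centred at $x^*$, with $z=(y',\xi)$ and $\xi\in\mathbb R^d$, in which $\gamma$ is parallel to $\partial_s$ and

$$
h_1=\varphi(y')+s^2+|\xi|^2 .
$$

Hence

$$
\dot z=Z^0(s,z)+\sum_{k=1}^q v_kZ^k(s,z),\qquad s^2+|\xi|^2=r^2, \tag{3}
$$

where $r^2=y_1-\varphi(y')$ is known. The pairs $(u,w)$ and $(v,\dot s)$ are related by an invertible affine map that depends smoothly on $x$.

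By (H1), for small $R$, the set $U=\{|y'|<R,\ r<R\}$ contains every point of $\mathcal M$ that shares its output with a point of $U$. Thus every competitor of a trajectory in $U$ stays in $U$. It satisfies (3) with the same $v$, $y'$ and $r$, however large its unknown input is.

Let $X^k$ be the $\xi$-part of $Z^k$. The $y'$-part of $Z^k$ is constant. Consequently, (H4) means $\partial_sX^k(0)\ne0$, and (H5) means $\partial_s|X^k|^2(0)\ne0$.

#### The test

**Theorem 3.1.** *Assume (H1)–(H4). There are times $0<t_0<T$, with $T$ arbitrarily small, and a set $\mathcal V$ of experiments on $[0,T]$ with the following properties.*

1. *$\mathcal V$ is open in $\mathcal M\times L^\infty$ and contains a smooth experiment starting at $x^*$.*
2. *For every experiment in $\mathcal V$, every competitor with $\tilde s(t_0)s(t_0)\ge0$ coincides with $x$ on $[t_0,T]$.*
3. *If (H5) holds, every competitor coincides with $x$ on $[t_0,T]$.*

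By (H2), coincidence of the states gives $\tilde w=w$ almost everywhere on $[t_0,T]$.

### 3.2 Proof

Fix $r_0\in(0,R/4)$ so small that (H3) holds at the two points $(s,z)=(\pm r_0,0)$, and that $X^k(r_0,0)\ne X^k(-r_0,0)$ for the index in (H4). Under (H5), we also require $|X^k(r_0,0)|\ne|X^k(-r_0,0)|$ for the index in (H5). The letter $C$ denotes constants that depend only on the system and on $r_0$.

A *word* $\pi$ is a smooth pair $(v(t),r(t))$ on a compact interval that equals $(0,r_0)$ near both ends. Its length is $\int(|v|+|\dot r|)\,dt$. For each side $\sigma=\pm$, a short word defines a local diffeomorphism $\Phi^\sigma_\pi$ near $z=0$, through

$$
\dot z=\sum_k v_kZ^k\Big(\sigma\sqrt{r^2-|\xi|^2},\,z\Big). \tag{4}
$$

The reversed word defines the inverse map.

**Step 1: a manoeuvre for the driftless system.** Fix a small $\ell>0$, to be specified in Step 4. Lemma 3.2 below gives a dense set of points $P$ near $z=0$, each with two words $\pi^\pm$ of length less than $\ell$, such that

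$$
\Phi^\sigma_{\pi^\sigma}(0)=P\neq\Phi^{-\sigma}_{\pi^\sigma}(0),\qquad\sigma=\pm. \tag{5}
$$

Choose such points $P_1,\dots,P_{d+1}$ whose $\xi$-parts have unit directions $n_k$ close to the vertices of a regular simplex. Then

$$
\max_k\ n_k\cdot\delta\ \ge\ \frac{|\delta|}{2d}\qquad\text{for all }\delta\in\mathbb R^d. \tag{6}
$$

Choose one more such point $P_0$. Under (H5), take the special point of Lemma 3.2.

We define a smooth trajectory $\bar x=(\bar s,\bar z)$ of (3) without $Z^0$, with input $\bar v$. It starts at $x^*$, and $\bar s$ first rises to $r_0$ with $\bar v=0$. Let $t_0$ be the end of this rise. Then, for $k=0,\dots,d+1$, with $\sigma=(-1)^k$ and the words of $P_k$, it executes the following block:

1. Follow $\pi^\sigma$ on side $\sigma$, from $0$ to $P_k$.
2. With $\bar v=0$, move $\bar s$ monotonically to its opposite value, with a simple zero.
3. Follow $\pi^{-\sigma}$ in reverse on side $-\sigma$, back to $0$.
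4. With $\bar v=0$, lower $r$ to a value $\rho\in(0,r_0)$ and raise it again to $r_0$.

Using the two words of stages 1 and 3 on arbitrary sides, starting from $0$, gives four possible endpoints for each block. All have $y'=0$. We choose $\rho$ smaller than the norm of every nonzero one among them. Let $T$ be the final time.

**Step 2: competitors of the manoeuvre.** Consider any solution of (3) without $Z^0$, with the same $\bar v$, $y'$ and $r$, where $\tilde z$ is Lipschitz and $\tilde s$ is merely continuous. Since $r(0)=0$, we have $\tilde z=0$ up to $t_0$. Afterwards $|\tilde z|\le C\ell<r_0/4$. Hence $\tilde s$ does not vanish during a word.

Suppose that $\tilde z=0$ at the start of a block. After stage 3, $\tilde z$ is one of the four endpoints. In stage 4, $\tilde z$ is constant and $|\tilde\xi|\le\rho$, so this endpoint is $0$. In particular, $\tilde s$ does not vanish in stage 4.

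The competitor cannot have used the same side in stages 1 and 3:

- If it used $\sigma$ twice, it reached $P_k$ and then returned to $0$. This requires $\Phi^\sigma_{\pi^{-\sigma}}(0)=P_k$, against (5).
- If it used $-\sigma$ twice, it started stage 3 at a point other than $P_k$, by (5). On that side, the reversed word sends only $P_k$ to $0$.

By induction, $\tilde s$ changes sign across stage 2 of every block.

If $\tilde s(t_0)>0$, the competitor therefore follows every word on the true side. Then $\tilde z=\bar z$ and $\tilde s^2=\bar s^2$, and the sign changes give $\tilde s=\bar s$ on $[t_0,T]$.

Suppose instead that $\tilde s(t_0)<0$ and (H5) holds. In stage 2 of the first block,

$$
\tilde s^2=\bar s^2+|\bar\xi|^2-|\tilde\xi|^2,
$$

and $|\bar\xi|^2-|\tilde\xi|^2$ is a nonzero constant. A negative constant is impossible at $\bar s=0$. A positive constant prevents $\tilde s$ from changing sign. Thus this case does not occur.

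**Step 3: nearby experiments.** Running (3) on $[0,\varepsilon T]$ and rescaling time replaces $Z^0$ by $\varepsilon Z^0$. In the rescaled time, let $\mathcal V_\varepsilon$ be the set of experiments with

$$
|x(0)-x^*|<\varepsilon,\qquad \|v-\bar v\|_\infty<\varepsilon,\qquad \|\dot s-\dot{\bar s}\|_\infty<\varepsilon .
$$

For small $\varepsilon$, these trajectories stay in $U$, and $\mathcal V_\varepsilon$ is open. It contains the smooth experiment with $x(0)=x^*$, $v=\bar v$ and $s=\bar s$. We claim that it satisfies the theorem for all small $\varepsilon$.

Otherwise, along a sequence $\varepsilon\to0$, there are experiments in $\mathcal V_\varepsilon$ with competitors that differ from $x$ on $[t_0,T]$. If (H5) is not assumed, these competitors also satisfy $\tilde s(t_0)s(t_0)\ge0$.

We have $x\to\bar x$ uniformly. By (3), the functions $\tilde z$ and $\tilde s^2=r^2-|\tilde\xi|^2$ are uniformly Lipschitz. Since $\tilde s$ is continuous, it is uniformly Hölder of exponent $1/2$. A subsequence therefore converges uniformly to a solution of the kind considered in Step 2. Along it, $\tilde x\to\bar x$ uniformly on $[t_0,T]$.

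**Step 4: exact coincidence.** On $[t_0,T]$, set

$$
\delta=\tilde\xi-\xi,\qquad e=\tilde s-s,\qquad D=\tilde s^2-s^2=|\xi|^2-|\tilde\xi|^2,
$$

and let $\|\delta\|$ be the maximum of $|\delta|$. From (3),

$$
|\dot\delta|\le C(|\bar v|+\varepsilon)(|\delta|+|e|),\qquad |D|\le C|\delta| . \tag{7}
$$

Around each zero of $\bar s$, fix an interval $J_k$ on which $\bar v=0$ and $\dot{\bar s}\ne0$. We bound $e$ in three regions, for small $\varepsilon$.

- During the words, $s$ and $\tilde s$ have the same sign and $|s|\ge r_0/4$. Hence $|e|=|D|/|s+\tilde s|\le C|\delta|$.
- Elsewhere outside the intervals $J_k$, the same argument gives $|e|\le C'|\delta|$. The constant $C'$ depends on the manoeuvre, but not on $\varepsilon$.
- On $J_k$, we have $|\dot D|\le C\varepsilon(|\delta|+|e|)$. Lemma 3.3 gives $\sup_{J_k}|e|\le C'\varepsilon(\|\delta\|+\sup_{J_k}|e|)$. Hence $\sup_{J_k}|e|\le\|\delta\|$.

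The input $\bar v$ vanishes outside the words, and $\int|\bar v|\le2(d+2)\ell$. Thus (7) yields

$$
\int_{t_0}^T|\dot\delta|\,dt\le\big(C\ell+o(1)\big)\|\delta\| . \tag{8}
$$

Let $\theta_k$ be the zero of $s$ in $J_k$. At that time $|\tilde\xi|\le r=|\xi|$, so

$$
\xi(\theta_k)\cdot\delta(\theta_k)\le0 .
$$

For $k\ge1$, the direction of $\xi(\theta_k)$ tends to $n_k$. Apply (6) to a value of $\delta$ of maximal norm, and use (8). We obtain

$$
0\ge\Big(\frac1{2d}-C\ell-o(1)\Big)\|\delta\| .
$$

The constant $C$ does not depend on $\ell$, so we can choose $\ell$ in Step 1 with $C\ell<1/(4d)$. Then $\delta=0$ for small $\varepsilon$, and the three bounds give $e=0$. This contradicts the choice of the competitors. ◀

### 3.3 Intermediate technical results

**Lemma 3.2.** *For small $\ell$, the points $P$ that admit words of length less than $\ell$ satisfying (5) are dense in a neighbourhood of $0$. Under (H5), one can choose such a $P$ and $\pi^+$ so that the $\xi$-parts of $P$ and $\Phi^-_{\pi^+}(0)$ have different norms.*

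*Proof.* On side $\sigma$, the pair $(r,z)$ is a coordinate system. System (4), with controls $(v,\dot r)$, spans the same distribution as the fields $f^k,g^j$, so it is bracket generating. By Chow–Rashevskii, the set $N_\sigma$ of points $\Phi^\sigma_\pi(0)$, with $\pi$ of length less than $\ell$, is an open neighbourhood of $0$. The controls can be made smooth by reparametrizing time.

Let $N'_\sigma\subset N_\sigma$ consist of the points reached by such a word with $\Phi^{-\sigma}_\pi(0)\ne\Phi^\sigma_\pi(0)$. This set is open: appending very short words fills a neighbourhood of the endpoint and preserves the inequality.

It is also dense in $N_\sigma$. If the two endpoints agree, append a very short motion along $v_k$ at $r=r_0$, with $k$ as in (H4). The two velocities in (4) differ, so the endpoints separate. The first claim follows for $N'_+\cap N'_-$.

Under (H5), a motion of small size $\tau$ along $v_k$ from $0$ gives the $\xi$-parts $\tau X^k(\pm r_0,0)+O(\tau^2)$. Their norms differ. Appending very short words, we obtain an open set of points $P$ near $0$ with this property. This set meets $N'_-$. ◀

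**Lemma 3.3.** *On a compact interval, let $s$ be monotone and Lipschitz, with $|\dot s|\ge c>0$ and an interior zero. Let $\tilde s$ be continuous, with the same sign as $s$ at both endpoints. If $D=\tilde s^2-s^2$ is $\Lambda$-Lipschitz, then $|\tilde s-s|\le3\Lambda/c$.*

*Proof.* Put $K=\Lambda/c$, and let $\theta$ be the zero of $s$. Then $|D(t)-D(\theta)|\le K|s(t)|$. The function $\tilde s$ has a zero, and every zero $\tilde\theta$ satisfies

$$
\tilde s(\theta)^2+s(\tilde\theta)^2=D(\theta)-D(\tilde\theta)\le K|s(\tilde\theta)| .
$$

Hence $|s(\tilde\theta)|\le K$ and $0\le D(\theta)\le K^2/4$. It follows that $|D|\le K^2/4+K|s|$ and $|\tilde s|\le|s|+K/2$.

Where $|s|\le K$, this gives $|\tilde s-s|\le5K/2$. Where $|s|>K$, the function $\tilde s$ has no zero up to the endpoint on that side, so it has the sign of $s$. There, $|\tilde s-s|\le|D|/|s|\le5K/4$. ◀

## 4. Square systems: the information carried by each crossing

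The manoeuvre of Section 3 is special. We now show that generic crossings are informative too. Here $p=m$, with no restriction on $m_u$.

### 4.1 The solution

Let $S=\{\det\mu=0\}$. At a point where $\mu$ has rank $m-1$, choose nonzero vectors with $\lambda\mu=0$ and $\mu b=0$. Set $\gamma=\sum_jb_jg^j$, with constant coefficients. We call the point a *fold* if $\nabla h$ has rank $m$ and $\lambda\mathcal L_\gamma^2h\ne0$.

A smooth experiment on $[0,T]$ is *transversal* if it meets $S$ only at folds, at interior times $t_1<\dots<t_\nu$ that are simple zeros of $\det\mu(x(t))$. Let $F$ be the right-hand side of (1), with the inputs frozen at the time under consideration. At $t_k$, define

$$
\kappa_k=-\frac{\lambda\mathcal L_\gamma\mathcal L_Fh}{\lambda\mathcal L_F\mathcal L_\gamma h}. \tag{9}
$$

The denominator is a nonzero multiple of $\frac d{dt}\det\mu$.

The linearized problem along the experiment is

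$$
\dot{\delta x}=\frac{\partial F}{\partial x}\delta x+\sum_jg^j\delta w_j,\qquad \nabla h\,\delta x=0 . \tag{10}
$$

Let $\mathcal K_k$ be the space of its smooth solutions from time $0$ to a time slightly beyond $t_k$. The experiment is *nondegenerate* if it is transversal and, for every $k$,

$$
\kappa_k\notin\{0,1,2,\dots\},\qquad \dim\mathcal K_k=\max(d-k,0). \tag{11}
$$

**Theorem 4.1.** *(a) For a nondegenerate experiment, the smooth competitors with $\tilde x$ sufficiently $C^1$-close to $x$ are parametrized by their initial states. These form a submanifold of dimension*

$$
\max(n-m-\nu,\,0).
$$

*(b) Let $\mathcal M$ be compact and fix $T>0$. For a generic square system, the nondegenerate experiments on $[0,T]$ are open and dense.*

For $\nu=0$, this is the answer of the rank tests. Each crossing removes one more dimension, until none is left.

### 4.2 Proof

**(a)** Off $S$, Equation (2) determines $\tilde w$ from $\tilde x$ and the record. Competitors therefore follow a smooth flow between the $d$-dimensional level sets of $h$.

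By Lemma 4.2 below, the nearby smooth competitors that pass through the $k$th crossing form a hypersurface of the incoming level set. They map it diffeomorphically onto a hypersurface of the outgoing level set. Their tangent vectors are exactly the smooth solutions of (10) across $t_k$.

Argue by induction on $k$. While the surviving manifold has positive dimension, (11) says that it meets the next hypersurface transversally. Its dimension thus drops by one. Once its dimension is zero, only the true trajectory survives locally.

**(b)** Nondegeneracy is open in the pair (system, experiment), because the objects in Lemma 4.2 depend continuously on this pair. By Kuratowski–Ulam, it suffices to prove density among pairs. We make successive small perturbations, each preserving the open properties already obtained. By Lemma 4.3, we may start from a transversal experiment.

*The exponents.* Keep $x(t_k)$ fixed, and replace $w$ by $w+\epsilon b$. The numerator and the denominator in (9) both increase by $\epsilon\lambda\mathcal L_\gamma^2h$, which is nonzero for $\epsilon\ne0$. Hence $\kappa_k$ is either constantly $-1$ or strictly monotone in $\epsilon$. We obtain the first condition in (11).

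*Arcs visited only once.* Fix a time $t_*$ between two consecutive crossings. Keeping $x(t_*)$ fixed, perturb $w$ so that $\dot y(t_*)\ne0$. Perturb the derivative of $g^0$ at $x(t_*)$ so that $g^1$ and $[F,g^1]$ are independent there. For some $\eta>0$, the curve $x$ and all $C^1$-close curves are injective on $[t_*-\eta,t_*+\eta]$.

Variations of $w$ in $(t_*,t_*+\eta)$ move $x(t_*+\eta)$ with rank at least two. Indeed, the variations of the endpoint span the transported vectors $g^1(x(t))$, and the bracket condition shows that these are not all parallel. On the other hand, the states at time $t_*+\eta$ that later pass through $x(t_*)$ lie on a smooth curve. A small variation avoids this curve.

Repeat the argument backwards in time. Then a short arc around $x(t_*)$ is visited only once. We obtain such an arc between any two consecutive crossings.

*General position.* On this arc, $\dot x\notin K_t:=\ker\nabla h(x(t))$. Take any smooth family of endomorphisms $B(t)$ of $K_t$, supported inside the arc. There is a vector field, supported near the arc and vanishing on the trajectory, whose derivative on $K_t$ is $B(t)$.

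Adding it to $g^0$ preserves the trajectory and all the data near the crossings. It adds $B(t)\delta x$ to the equation induced by (10) on $K_t$. Hence the transport map between two crossings can be changed into any nearby linear map. Proceeding from the first crossing to the last, we arrange that no nonzero surviving subspace lies in the next hyperplane. This is the second condition in (11). ◀

### 4.3 Intermediate technical results

We use the following consequence of Gronwall's inequality:

$$
|\dot\Delta|\le\frac{C|\Delta|}{|t-t_1|}\ \text{ and }\ \Delta\text{ flat at }t_1\quad\Longrightarrow\quad\Delta=0\text{ near }t_1. \tag{12}
$$

Indeed, $|\Delta(t)|\le|\Delta(t')|\,(|t-t_1|/|t'-t_1|)^C$ for $t'$ between $t$ and $t_1$, and we can let $t'\to t_1$.

**Lemma 4.2.** *Consider a transversal crossing with $\kappa_k\notin\{0,1,2,\dots\}$, and a short interval around $t_k$. The smooth competitors $C^1$-close to $x$ on this interval form a smooth family with $d-1$ parameters. Evaluation at either endpoint embeds this family in the corresponding level set of $h$. Its tangent space is the space of smooth solutions of (10), and it depends continuously on the system and the experiment.*

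*Proof.* After constant linear changes of outputs and unknown inputs, $\lambda$ and $b$ are the first basis vectors. Solving the last $m-1$ equations in (2) leaves

$$
\dot x=\bar F(t,x)+\bar\gamma(x)w_1,\qquad \alpha(t,x)+\beta(x)w_1=0 .
$$

At the crossing, $\alpha=\beta=0$, $\bar\gamma=\gamma$ and $\dot\beta\ne0$. The covector $\omega=\nabla\alpha+w_1\nabla\beta$ equals $\lambda\nabla\mathcal L_Fh$ there, and $\kappa_k=-\omega\gamma/\dot\beta$.

The manifold $\{(t,x):h(x)=y(t)\}$ has dimension $d+1$, and both $(1,\dot x)$ and $(0,\gamma)$ are tangent to it at the crossing. The form $d\alpha+w_1d\beta$ vanishes on the first vector but not on the second, while $d\beta$ does not vanish on the first. Thus $\alpha=\beta=0$ defines a submanifold $\mathcal Z$ of dimension $d-1$.

Every nearby smooth competitor crosses $\beta=0$ once, at a point $\zeta=(t_\zeta,x_\zeta)\in\mathcal Z$. Write $\tilde x(t_\zeta+\tau)=x_\zeta+\tau\chi(\tau)$. Then $\alpha=\tau\alpha_1$ and $\beta=\tau\beta_1$, where $\alpha_1,\beta_1$ are smooth in $(\tau,\chi,\zeta)$ and $\beta_1\ne0$. The equation becomes

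$$
\tau\chi'=G(\tau,\chi,\zeta):=-\chi+\bar F-\bar\gamma\,\alpha_1/\beta_1 .
$$

At the true crossing, $\partial_\chi G=-I-\gamma\omega/\dot\beta$, with eigenvalues $-1$ and $\kappa_k-1$. Neither is a nonnegative integer. Hence $\chi(0)$, which is close to $\dot x(t_k)$, and all Taylor coefficients of $\chi$ are uniquely determined smooth functions of $\zeta$.

Take an integer $N>\sup\|\partial_\chi G\|$ on a small neighbourhood. Write $\chi$ as its Taylor polynomial of degree $N$ plus $\tau^N\psi$. We obtain $\tau\psi'+N\psi=G_N(\tau,\psi,\zeta)$, where $G_N$ is smooth, $G_N(0,0,\zeta)=0$ and $\partial_\psi G_N=\partial_\chi G$. Equivalently,

$$
\psi(\tau)=\int_0^1\sigma^{N-1}G_N\big(\sigma\tau,\psi(\sigma\tau),\zeta\big)\,d\sigma .
$$

This is a contraction for small $|\tau|$, and so are the equations for its derivatives. It has a unique solution, smooth in $(\tau,\zeta)$ and continuous in the data. Since $\tilde w_1=-\alpha_1/\beta_1$ is smooth, there is exactly one nearby smooth competitor for each $\zeta$.

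A tangent vector $(\delta t,\delta x_\zeta)$ of $\mathcal Z$ gives a smooth solution of (10), with $\delta x(t_k)=\delta x_\zeta-\dot x\,\delta t$. If it vanishes at an endpoint, it vanishes up to $t_k$. Then $0=\nabla\beta\,\delta x_\zeta=\dot\beta\,\delta t$, so the tangent vector is zero. Evaluation is therefore a local embedding.

Finally, every smooth solution of (10) has $\delta x(t_k)\in\ker\nabla h\cap\ker\omega$, a space of dimension $d-1$. It satisfies a linear equation with a simple pole, whose residue has eigenvalues $0$ and $\kappa_k$. Its Taylor series is thus determined by $\delta x(t_k)$, and (12) determines the solution itself. Comparing dimensions identifies the tangent space. ◀

**Lemma 4.3.** *Let $\mathcal M$ be compact and the system generic. Fix any smooth inputs and $T>0$. If $p=m$, almost every $x(0)$ gives a transversal experiment, and transversality is an open property. If $p<m$, almost every $x(0)$ gives a trajectory along which $\mu$ has rank $p$.*

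*Proof.* We count codimensions in the space of jets of systems. The conditions $\operatorname{rank}\nabla h<p$ and $\operatorname{rank}[g^1\cdots g^m]<m$ have codimension at least two. Elsewhere, $\mu$ depends submersively on the values of the $g^j$.

For $p<m$, the condition $\operatorname{rank}\mu<p$ has codimension $m-p+1\ge2$. For $p=m$, corank one has codimension one, and higher corank has codimension at least four. In corank one, $\lambda\mathcal L_\gamma^2h=0$ is a further independent equation on the second derivatives of $h$.

By jet transversality, the excluded points generically lie in countably many submanifolds of codimension at least two. The folds form a hypersurface, because $\mathcal L_\gamma\det\mu\ne0$ there. The map $(t,x(0))\mapsto x(t)$ is a submersion, even for fixed $t$. Parametric transversality gives the claims for almost every $x(0)$. Openness holds because folds and simple zeros persist under perturbation. ◀

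## 5. The general case

### 5.1 Proof of Theorem 2.1

**(a)** Discarding outputs, we may assume $p=m$.

*The test holds generically.* Conditions (H1) and (H2) are open and dense. Since $m_u+m\ge2$, Lobry's theorem gives bracket generation everywhere on $\mathcal M$.

Condition (H5) is open. For its density, note that $q\ge1$ and $d\ge1$. Near $x^*$, add to $V^1$ a small field $(c_0+sc_1)\cdot\partial_\xi$, with $c_0,c_1\in\mathbb R^d$. This is a small perturbation of $f^1$ if $m_u\ge1$, and of the $g^j$ otherwise. It preserves $h$, $\gamma$ and the coordinates. The quantity in (H5) becomes a nonzero multiple of

$$
\big(X^1(0)+c_0\big)\cdot\big(\partial_sX^1(0)+c_1\big),
$$

which is nonzero for suitable arbitrarily small $c_0,c_1$.

*The good experiments are open and dense.* Let $\mathcal V$ be given by Theorem 3.1. Consider the experiments that contain a segment in $\mathcal V$ ending at some time $T$, and that are transversal on $[0,T]$. They form an open set.

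For density, keep a given experiment unchanged on an arbitrarily long initial interval. By Chow–Rashevskii, the driftless system can then be steered to $x^*$. If this path is run fast, the drift has an arbitrarily small effect. We can therefore arrive as close to $x^*$ as we wish, with inputs that join smoothly to the smooth inputs in Theorem 3.1. This produces a segment in $\mathcal V$. By Lemma 4.3, a small change of $x(0)$ makes the experiment transversal.

*Uniqueness.* Theorem 3.1 gives the first assertion. For a smooth competitor, let $t_1$ be the smallest time such that $\tilde x=x$ on $[t_1,T]$. Suppose that $t_1>0$. In a chart, $\Delta=\tilde x-x$ is flat at $t_1$. Equation (2) gives

$$
\mu(x)(\tilde w-w)=O(|\Delta|),
$$

and transversality gives $\|\mu(x(t))^{-1}\|\le C/|t-t_1|$. Thus (12) applies and contradicts the minimality of $t_1$. Hence $\tilde x=x$ on $[0,T]$. Then $\tilde w=w$ off the crossings, and everywhere by continuity.

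**(b)** By Lemma 4.3, for almost every $x(0)$, the matrix $\mu$ has rank $p$ along the whole trajectory. Near the trajectory, use the feedback

$$
\tilde w=w+\mu^{\mathsf T}(\mu\mu^{\mathsf T})^{-1}\big(\dot y-a(\tilde x,u)-\mu w\big),\qquad \mu=\mu(\tilde x).
$$

It gives a smooth differential equation whose solutions satisfy $\frac d{dt}h(\tilde x)=\dot y$, and $x$ is one of them. Start from a sufficiently close point $\tilde x(0)\ne x(0)$ with the same output. The solution is a competitor on $[0,T]$. It never meets $x$, by uniqueness of solutions. ◀

### 5.2 The case of a single input

Theorem 2.1(a) fails for $m_u=0$ and $m=p=1$. On the two-dimensional torus, take

$$
g^0=-\sin(2x_2)\,\partial_2,\qquad g^1=\partial_1+\cos(2x_2)\,\partial_2,\qquad h=(2-\cos x_2)\sin x_1 .
$$

The annuli $A_0=\{|x_2|\le\pi/4\}$ and $A_1=\{|x_2-\pi|\le\pi/4\}$ are bounded by hyperbolic closed orbits of $g^1$, along which the drift points inwards. Both are therefore forward invariant for every input.

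On $A_0$, we have $|h|<1.3$. On $A_1$, the output takes every value in $[-2,2]$, and $\mathcal L_{g^1}h\ne0$ wherever $|h|\le2$. Hence every smooth experiment in $A_0$ has a smooth competitor in $A_1$, for all time. These properties persist under small perturbations of the system.

Theorem 4.1 does cover a single input. We leave open whether global uniqueness is generic among *controllable* systems with a single input.

## 6. Applications

### 6.1 Range-only localization with unknown speed

Return to the robot of Section 2.2, and mount the range sensor at a distance $L$ ahead of the wheel axis. In the sensor frame,

$$
\dot s=-w+u\xi,\qquad\dot\xi=-u(s+L),\qquad y=s^2+\xi^2 .
$$

We have $x^*=0$, $\gamma=\partial_s$, $V^1=\xi\partial_s-(s+L)\partial_\xi$ and $[\gamma,V^1]=-\partial_\xi$. Conditions (H1)–(H4) hold, and (H5) holds exactly when $L\ne0$. Theorem 3.1 gives the following, for an open set of manoeuvres and on their final window.

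- If $L\ne0$, the range determines the landmark position and the speed, against all integrable speeds.
- If $L=0$, the system has the symmetry $(s,\xi,w)\mapsto(-s,-\xi,-w)$. Applying the theorem to a competitor or to its reflection shows that this is the only ambiguity.

For Theorem 4.1, we have $d=1$. When the landmark is abeam, $\kappa=w/(u\xi-w)$. A single transversal passage with $\xi\neq0$ and $\kappa\notin\{0,1,2,\dots\}$ already isolates the true trajectory among smooth ones.

### 6.2 One sensor and arbitrarily many states

For any $n\ge2$, consider

$$
\dot x_1=w,\qquad \dot x_2=(1+x_1)u,\qquad \dot x_i=x_{i-1}u\quad(3\le i\le n),\qquad y=|x|^2 .
$$

Here $\gamma=\partial_1$, and repeated brackets with $V^1$ give $\partial_2,\dots,\partial_n$. At the origin, $V^1=[\gamma,V^1]=\partial_2$, so (H1)–(H5) hold. For an open set of experiments, one scalar output determines all $n$ states and the unknown input on a time window. This remains true after adding any smooth drift.

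## 7. Conclusion

For generic nonlinear systems on compact manifolds with at least two inputs, the state and $m$ unknown inputs can be reconstructed globally from $m$ outputs, and not from fewer. The information missed by the rank tests is located at the instants when the reconstructability matrix is singular. Generically each such instant removes one dimension of ambiguity, so $n-m$ crossings are needed to isolate a trajectory. The window constructed in Theorem 3.1 achieves global uniqueness with $n-m+2$ crossings.

The results concern uniqueness. We have not estimated the size of the open set in Theorem 3.1, whose inputs may be large when there is a drift. Sensitivity to noise and the design of recursive estimators that exploit the crossings remain to be studied.
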